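\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{Translation Invariant Products and\\ Ultraviolet/Infrared Mixing\\ beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ultraviolet/infrared mixing is known to occur in the Feynman graphs of all noncommutative translation invariant products. We prove that it is a property of the full functional integral. We consider the lattice regularized $\varphi^4$ theory in $d\ge3$ dimensions, four included, at small bare coupling $g$. In the disordered regime the exact inverse propagator equals the one loop one up to $O(g^{7/6})$, uniformly in the momentum, the size of the lattice and the product. This includes masses for which the nonplanar term is much larger than the tree level one. At lower bare mass the field condenses at nonzero momentum. In the scaling limit used in simulations we prove that there is a striped phase, and find the boundary of the disordered phase and the triple point exactly.
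\end{abstract}

\section{Introduction}

Noncommuting coordinates were first proposed as a remedy for the short distance singularities of quantum fields~\cite{Snyder}. With the Moyal product the remedy fails in a peculiar way. Planar graphs keep their divergences~\cite{Filk}, while nonplanar ones exchange them for singularities at small external momentum~\cite{MvRS}. This is ultraviolet/infrared mixing. Roughly, a quantum of momentum $q$ behaves as a dipole of length $\theta q$, so that the hardest quanta interact over the longest distances.

Galluccio, Lizzi and Vitale~\cite{GLV} showed that the phenomenon does not depend on the choice of the Moyal product. For any translation invariant associative product with analytic kernel, the nonplanar one loop correction to the propagator carries the phase given by the commutator of the coordinates. It was then understood that the kernel of such a product is the Moyal one times a coboundary, which only affects the external legs of a graph~\cite{TV,Varshovi,LRV}. These results reduce the general product to the Moyal one, but the evidence they give for the mixing is perturbative. At small momentum the nonplanar correction exceeds the term it corrects, and there perturbation theory is a doubtful guide.

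Beyond perturbation theory one can use the lattice formulation of Ambj\o rn, Makeenko, Nishimura and Szabo~\cite{AMNS}, who observed that it ties the ultraviolet and infrared cutoffs together. Gubser and Sondhi~\cite{GS} argued from the Hartree approximation that the mixing replaces uniform order by stripes. Other approximations support this~\cite{CZ,Steinacker}, as do simulations~\cite{AC,BHN}. The exact solutions and constructions of~\cite{LSZ,GW,SWW} concern models with a magnetic or harmonic term, which breaks translation invariance. We know of no proof of the mixing for the exact propagator of the translation invariant model, or of its striped phase, in four dimensions.

Our aim is to supply such proofs at weak coupling, for general translation invariant products and every $d\geq3$. Theorem~\ref{main} says that the one loop formula of~\cite{GLV} describes the exact propagator, with an error that stays small when the cutoff is removed at fixed bare coupling. Theorems~\ref{variational}--\ref{stripes} treat the masses for which the one loop propagator is unstable. They give the equation of state, the condensate and the triple point.

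We use the ordinary Euclidean functional integral; for a different quantization see~\cite{HM}. Several tools come from probability. The decomposition of a measure into log-concave pieces follows Bauerschmidt and Bodineau~\cite{BB}. Writing the field as a free field plus a shift is in the spirit of Barashkov and Gubinelli~\cite{BG}. Norm bounds for nonconvex models with a fixed number of matrices were obtained in~\cite{GM,DJ}; we need one which is uniform in the lattice and prove it here.

The paper runs as follows. Section 2 recalls the one loop result for the lattice Moyal product, and section 3 describes the general product. Section 4 contains the main theorem and its proof. Section 5 deals with the ordered regime. In the conclusions we say what remains open.

\section{Ultraviolet/Infrared Mixing for the Lattice Moyal Product}

Let $d\ge3$. We work on the lattice $(\mathbb Z/N\mathbb Z)^d$, with unit spacing and $V=N^d$ sites. The momenta are $p=2\pi\ell/N\in(-\pi,\pi]^d$ and the plane waves are $e_p(x)=\e^{\ii p\cdot x}$. The operator $-\Delta$ multiplies $e_p$ by $\eps(p)=2\sum_\mu(1-\cos p_\mu)$, which lies between $4|p|^2/\pi^2$ and $|p|^2$. The action of a real field is
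\begin{equation}\label{action}
S=\sum_x\Big(\frac12\nabla\varphi\star\nabla\varphi+\frac{m^2}2\varphi\star\varphi+\frac g4\,\varphi\star\varphi\star\varphi\star\varphi\Big),\qquad g>0 ,
\end{equation}
and $\E$ is the expectation in the probability measure $\nu\propto\e^{-S}d\varphi$.

The Moyal product $e_p\star e_q=\e^{-\frac\ii2p\cdot\theta q}e_{p+q}$ is well defined on the lattice if $\theta=N\beta/2\pi$, with $\beta$ an antisymmetric matrix of even integers~\cite{AMNS}. Then $\theta p=\beta\ell$ is a lattice site. If the spacing $a$ is restored, the physical noncommutativity is $a^2\theta$. Removing the cutoff therefore means $N\propto a^{-2}\to\infty$ at fixed $\beta$, and the physical volume diverges at the same time. In four dimensions $g$ is the dimensionless bare coupling.

The planar and nonplanar tadpoles give the one loop inverse propagator~\cite{MvRS,GS}
\begin{equation}\label{oneloop}
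\Gamma_1(p)=\eps(p)+m^2+g\,[\,2C(0)+C(\theta p)\,],\qquad C(x)=\frac1V\sum_{q\ne0}\frac{\e^{\ii q\cdot x}}{\eps(q)} .
\end{equation}
We have dropped the mass inside the loop, since it will be small in cutoff units. The planar term can be absorbed in $m^2$. The nonplanar term is of the same size at $p=0$, and disappears when $|\theta p|$ is large. This is the mixing.

We shall need some elementary properties of $C$. The letter $K$ denotes constants that depend only on $d$ and may change from line to line. Comparing sums with integrals gives, for $0<\mu\le2$,
\begin{equation}\label{sums}
\frac1V\sum_{q\neq0}\frac{\mu^2}{\eps(q)(\eps(q)+\mu^2)}\le K\mu,\qquad \frac{\#\{q:|q|\le\mu\}}V\le K\mu^3+\frac1V .
\end{equation}
Hence the kernel $C_\mu$ of $(-\Delta+\mu^2)^{-1}$ satisfies
\begin{equation}\label{compare}
\sup_x|C_\mu(x)-C(x)|\le K\mu+\frac1{V\mu^2}.
\end{equation}
The random walk expansion shows that $0\le C_\mu(x)\le\mu^{-2}(1+\mu^2/2d)^{-|x|}$, where $|x|$ is the distance from the origin on the torus. With \eqref{compare} this implies $|C|\le K$ and $C\ge-KV^{-1/3}$, and also that $C(x)\to0$ when $N$ and $|x|$ both diverge. At fixed $x$, $C(x)$ tends to the Green function $C_\infty(x)$ of $\mathbb Z^d$. We put $\sigma=C_\infty(0)$ and recall that $0<C_\infty(x)<\sigma$ for $x\ne0$.

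\section{General Translation Invariant Products on the Lattice}

A bilinear product which commutes with translations has the form $e_p\star e_q=\kappa(p,q)e_{p+q}$. In the notation of~\cite{GLV}, $\kappa(p,q)=\e^{\alpha(p+q,p)}$. We assume that the product is associative with unit $1$ and that complex conjugation is an involution for it. We also assume $\sum_x\bar f\star f>0$ for $f\neq0$, so that the free action is positive. From now on we omit the symbol $\star$.

\subsection{The algebra}

This subsection is the finite version of the known reduction to the Moyal case~\cite{Varshovi,LRV}. The number $w(p)=\kappa(-p,p)$ is positive, and it is even in $p$ by associativity of $e_pe_{-p}e_p$. So the elements $u_p=e_p/\sqrt{w(p)}$ are unitary, $u_p^*=u_{-p}$, and $u_pu_q$ is a phase times $u_{p+q}$. Conjugation by $u_p$ is an automorphism that multiplies each $u_q$ by a phase, and this phase is a character in $q$ and in $p$. Therefore
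\begin{equation}\label{comm}
u_pu_q=\e^{\ii q\cdot\theta p}\,u_qu_p ,
\end{equation}
where $p\mapsto\theta p$ is a homomorphism from momenta to sites. It plays the role of the commutator of the coordinates.

Put $\Tr f=\sum_xf(x)$ and $\tau=V^{-1}\Tr$. Since $\tau(u_pu_q)=\delta_{p+q,0}$, this is a faithful positive trace. The algebra is thus a direct sum of matrix algebras, and real fields are Hermitian matrices. Translations are trace preserving automorphisms which fix only the constants, so they permute the blocks transitively. All blocks then have the same size $n$ and the same weight in the trace. The centre is spanned by the $u_p$ with $\theta p=0$. It follows that
\begin{equation}
n^2=\#\{\text{values of }\theta p\},\qquad \Tr=n\sum_{\rm blocks}\mathrm{tr}.
\end{equation}
We write $\|f\|$ for the operator norm, $\langle f,f'\rangle=\Tr f^*f'$ and $|f|^2=\langle f,f\rangle$. The action is $S=\frac12\langle\varphi,(-\Delta+m^2)\varphi\rangle+\frac g4\Tr\varphi^4$.

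A sequence of products, with $N\to\infty$, has \emph{commutator} $\beta$ if $\theta p=\beta\ell$ for a fixed nonzero antisymmetric integer matrix $\beta$. This includes the Moyal product, of full rank or not, multiplied by any admissible coboundary. For such a sequence $n^2\ge N/\max|\beta_{\mu\nu}|$, so that $n\ge\log V$ for large $N$.

Expanding $\varphi=\sum_p\varphi_pu_p$, the exact propagator is
\begin{equation}
G(p)=V\,\E|\varphi_p|^2 .
\end{equation}
In the basis $e_p$ it acquires the factor $1/w(p)=\e^{-\alpha(0,p)}$, already present in the free theory~\cite{GLV}. We identify an even function of $p$ with the operator that multiplies $u_p$ by it. By translation invariance $G$ is the covariance operator of $\varphi$.

\subsection{The tadpole as an operator}

The Hessian of $\frac14\Tr\varphi^4$ is the operator $H_\varphi f=\varphi^2f+\varphi f\varphi+f\varphi^2$. In an eigenbasis of $\varphi$ it multiplies $f_{ij}$ by $\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2$. Hence
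\begin{equation}\label{Hbound}
0\le H_\varphi\le3\|\varphi\|^2 .
\end{equation}
For a centred random field $\chi$ with covariance operator $D$, put $T(D)=\E H_\chi$. Since $\langle f,H_\chi f\rangle$ is a nonnegative quadratic form in $\chi$, the map $T$ is linear and preserves order. If $D$ is a function of the momentum, then $\E\,\chi f\chi=V^{-1}\sum_qD(q)u_qfu_q^*$. By \eqref{comm}, $T(D)$ is then also a function of the momentum:
\begin{equation}\label{tadpole}
T(D)(p)=\frac1V\sum_qD(q)\,\big(2+\e^{\ii q\cdot\theta p}\big).
\end{equation}
We write $T_\mu=T\big((-\Delta+\mu^2)^{-1}\big)$ and $T_0(p)=2C(0)+C(\theta p)$. Thus $\Gamma_1=\eps+m^2+gT_0$ for every product, which is the result of~\cite{GLV}. The norm of $T_\mu-T_0$ is at most three times the right hand side of \eqref{compare}.

\subsection{Three inequalities}

We use three standard facts on probability measures on a Euclidean space.
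\begin{itemize}
\item[(BL)] If the density is $\e^{-U}$ with $U''>0$, then $\Cov\le\E[(U'')^{-1}]$. If the measure is restricted to a convex body on which $U''\ge Q>0$, with $Q$ constant, then $\Cov\le Q^{-1}$. This is the Brascamp-Lieb inequality~\cite{BL}.
\item[(CR)] If the density is $\e^{-U}$ on the whole space, with $U$ a confining polynomial, then $\Cov^{-1}\le\E\,U''$. This is the Cram\'er-Rao inequality. It follows by Cauchy-Schwarz from $\E[\nabla U\otimes(x-\E x)]=1$ and $\E[\nabla U\otimes\nabla U]=\E\,U''$.
\item[(T)] Let $\gamma$ be Gaussian with covariance $D$, and let $I(\mu|\gamma)$ be the relative entropy. Any $\mu$ can be coupled to $\gamma$ so that the difference $Z$ of the two variables obeys $\frac12\E\langle Z,D^{-1}Z\rangle\le I(\mu|\gamma)$. This is Talagrand's inequality~\cite{Talagrand}.
\end{itemize}

\section{Nonperturbative UV/IR Mixing for General Products}

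We can now state the main result.

\begin{theorem}\label{main}
There are $g_0,K_0>0$, depending only on $d\ge3$, with the following property. Take any product of section 3 with $n\ge\log V$. Let $g\le g_0$, $V\ge g^{-4/3}$ and $m^2\le g^{1/3}$, and suppose that $\min_p\Gamma_1(p)\ge2K_0g^{7/6}$. Then for every momentum $p$
\begin{equation}
\Big|\,\frac1{G(p)}-\eps(p)-m^2-g\,[\,2C(0)+C(\theta p)\,]\,\Big|\le K_0\,g^{7/6}.
\end{equation}
\end{theorem}

To see what this means, fix $g\le g_0$ and remove the cutoff along a sequence with commutator $\beta$. Let $M^2=m^2+2g\sigma$ be the mass renormalized by the planar graph. The hypotheses hold for large $N$ whenever $3K_0g^{7/6}\le M^2\le g^{1/3}$. Take $p\to0$ with $|\theta p|\to\infty$, as happens for any fixed physical momentum outside the kernel of $\beta$. Then
\begin{equation}\label{jump}
\frac1{G(0)}=M^2+g\sigma+O(g^{7/6}),\qquad \frac1{G(p)}=M^2+O(g^{7/6}).
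\end{equation}
In physical units the two values differ by $g\big(\sigma+O(g^{1/6})\big)a^{-2}$. The exact theory therefore has a quadratic divergence at zero momentum which no choice of the mass in this range removes. At the lower end of the range, $G(p)/G(0)$ is of order $g^{-1/6}$. There the bare mass squared is negative, the action is not convex, and the nonplanar term dominates $\Gamma_1(0)$.

The idea of the proof is to observe the field through a noise. Given the observation the measure is log-concave. The tadpole then makes the law of the observation log-concave as well, on a set where its operator norm is not too large. We first show that this set has overwhelming probability.

\subsection{The operator norm of the field}

Throughout this section $n\ge\log V$.

\begin{lemma}\label{net}
If a real random field satisfies $\E\,\e^{\langle f,\chi\rangle}\le\e^{|f|^2/k^2}$ for all real $f$, then $(\E\|\chi\|^s)^{1/s}\le K(1+\sqrt{s/n})/k$ for $s\ge1$.
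\end{lemma}

\begin{proof}
For a unit vector $v$ in one block, $v^*\chi v=\langle f,\chi\rangle$ with $f=vv^*/n$ and $|f|^2=1/n$. So $|v^*\chi v|>t$ has probability at most $2\e^{-nk^2t^2/4}$. The unit sphere of $\mathbb C^n$ has a $\frac14$-net of at most $9^{2n}$ points, and the norm of a Hermitian block is at most twice the maximum of $|v^*\chi v|$ on the net. There are at most $V\le\e^n$ blocks. Thus $\|\chi\|>2t$ has probability at most $\e^{7n-nk^2t^2/4}$. Integrating in $t$ gives the claim.
\end{proof}

Let $k>0$ satisfy $m^2\ge-k^2/2$. Let $\xi$ be a Gaussian field of covariance $1$, independent of $\varphi$, and put $y=\varphi+\xi/k$. Given $y$, the field has density proportional to $\exp(-S(\varphi)-\frac12k^2|\varphi-y|^2)$. The Hessian of this action is
\begin{equation}
A+gH_\varphi,\qquad A=-\Delta+m^2+k^2\ge k^2/2 .
\end{equation}
We denote the conditional expectation and covariance by $\E_y$ and $\Cov_y$, and put $\bar\varphi=\E_y\varphi$ and $\chi=\varphi-\bar\varphi$. A linear source does not change the Hessian, so (BL) bounds the second derivative of $\log\E_y\e^{t\langle f,\chi\rangle}$ by $2|f|^2/k^2$. Lemma~\ref{net} therefore applies to $\chi$, for every $y$. It also applies to $\xi/k$.

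\begin{lemma}\label{maxp}
For every $y$ we have $\|\bar\varphi\|\le K/k+\min\big\{2\|y\|,\,(2k^2\|y\|/g)^{1/3}\big\}$.
\end{lemma}

\begin{proof}
The gradient of the conditional action has zero mean, that is
\begin{equation}\label{eom}
A\bar\varphi+g\,\E_y\varphi^3=k^2y .
\end{equation}
Let $z=\|\bar\varphi\|$. After changing the signs of $\varphi$ and $y$ if necessary, there is a unit vector with $\bar\varphi v=zv$. All translates of $\bar\varphi$ have norm $z$, so $v^*(-\Delta\bar\varphi)v\ge0$. Let $\eta=(\E_y\|\chi\|^3)^{1/3}\le K/k$. If $z<3\eta$ we are done. Otherwise, since the terms linear in $\chi$ average to zero,
\[
v^*(\E_y\varphi^3)v\ge z^3-3z\eta^2-\eta^3\ge z^3/2 .
\]
Then \eqref{eom} gives $k^2z/2+gz^3/2\le k^2\|y\|$, which implies both bounds.
\end{proof}

\begin{lemma}\label{apriori}
If $m^2\ge-g^{1/2}/2$, then $(\E\|\varphi\|^n)^{1/n}\le Kg^{-1/4}$.
\end{lemma}

\begin{proof}
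Take $k=g^{1/4}$ and call the left hand side $x$. It is finite, and $(\E\|y\|^n)^{1/n}\le x+K/k$. Using $\varphi=\bar\varphi+\chi$ and the last two lemmas,
\[
x\le Kg^{-1/4}+Kg^{-1/6}(x+Kg^{-1/4})^{1/3}.
\]
For $x'=g^{1/4}x$ this reads $x'\le K+K(x'+K)^{1/3}$, so $x'\le K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We take $g$ small and $k=g^{1/6}$. The condition $\Gamma_1(0)>0$ gives $m^2\ge-Kg$, so the three lemmas apply. They give $(\E\|y\|^n)^{1/n}\le K_1g^{-1/4}$. Put $R=\e^4K_1g^{-1/4}$ and let $B$ be the convex body $\{\|y\|\le R\}$. Since $n\ge\log V\ge2$,
\begin{equation}\label{tail}
\E\big[\|y\|^2\,1_{y\notin B}\big]\le R^{2-n}\,\E\|y\|^n\le R^2V^{-4}.
\end{equation}
Note also that $gR^2/k^2\le Kk$. None of the constants below depends on $K_0$.

\medskip\noindent\emph{Step 1: the tadpole is present for every $y\in B$.}
For such $y$, Lemmas \ref{net} and \ref{maxp} give $\|\bar\varphi\|\le KR$ and $\E_y\|\varphi\|^2\le KR^2$. By \eqref{Hbound} and $m^2\le k^2$ we have $\E_y(A+gH_\varphi)\le-\Delta+3k^2$. Then (CR) gives $\Cov_y\ge(-\Delta+3k^2)^{-1}$. As $H_\varphi$ is quadratic in $\varphi$ and $T$ preserves order,
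\begin{equation}\label{step1}
\E_yH_\varphi=H_{\bar\varphi}+T(\Cov_y)\ge T_{\sqrt3k}\ge T_0-Kk .
\end{equation}
In the last step we used \eqref{compare} and $Vk^3\ge1$.

\medskip\noindent\emph{Step 2: the conditional covariance.}
Let again $y\in B$. If $\|\chi\|\le R$, then $H_\varphi^2\le KR^2H_\varphi$. Otherwise $H_\varphi^2\le K\|\chi\|^4\le KR^{-8}\|\chi\|^{12}$. Since $R^{-8}\E_y\|\chi\|^{12}\le KR^{-8}k^{-12}\le K$, we get
\begin{equation}\label{square}
\E_yH_\varphi^2\le KR^2\,\E_yH_\varphi+K .
\end{equation}
Apply $(1+X)^{-1}\le1-X+X^2$ to the positive operator $X=gA^{-1/2}H_\varphi A^{-1/2}$, and use $H_\varphi A^{-1}H_\varphi\le2H_\varphi^2/k^2$. Then (BL) gives
\[
\Cov_y\le A^{-1}-gA^{-1}\Big[\E_yH_\varphi-\frac{2g}{k^2}\E_yH_\varphi^2\Big]A^{-1}.
\]
By \eqref{square} and \eqref{step1} the bracket is at least
\[
(1-Kk)\,\E_yH_\varphi-Kg/k^2\ge T_0-K_2k=:T' .
\]
Both $A$ and $T'$ are functions of the momentum, and $g|T'|<A$. Hence $A^{-1}-gT'A^{-2}\le(A+gT')^{-1}$, that is
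\begin{equation}\label{step2}
\Cov_y\le(k^2+\Gamma')^{-1},\qquad\Gamma'=\Gamma_1-K_2g^{7/6}.
\end{equation}
We take $K_0\ge K_2$, so that $\Gamma'>0$.

\medskip\noindent\emph{Step 3: the upper bound on $G$.}
Write the density of $y$ as $\e^{-U(y)}$. Differentiating under the integral gives $U''=k^2-k^4\Cov_y$. By \eqref{step2},
\[
U''\ge\big(1/\Gamma'+1/k^2\big)^{-1}\quad\text{on }B .
\]
The law of $y$ restricted to $B$ is even, so (BL) bounds its second moments by $1/\Gamma'+1/k^2$. Outside $B$ we use $\langle f,y\rangle^2\le V\|y\|^2|f|^2$ and \eqref{tail}. The full covariance of $y$ is $G+1/k^2$, and the noise cancels:
\[
G\le1/\Gamma'+R^2V^{-3}\le1/\Gamma'+Kg^{7/2}.
\]
Since $\Gamma'\le K$, it follows that
\begin{equation}\label{step3}
1/G\ge\Gamma_1-K_3g^{7/6}.
\end{equation}

\medskip\noindent\emph{Step 4: the lower bound on $G$.}
Applied to $\nu$ itself, (CR) gives $1/G\le\eps+m^2+gT(G)$. Take $K_0\ge\max(1,K_3)$. Then \eqref{step3} implies both $1/G\ge g^{7/6}$ and $1/G\ge\eps-K_4g$.

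Where $\eps(q)\ge2K_4g$ we therefore have $G(q)-1/\eps(q)\le2K_4g/\eps(q)^2$. By \eqref{sums}, the sum of these excesses divided by $V$ is at most $Kg^{1/2}$. The remaining momenta, zero included, form a fraction at most $Kg^{3/2}+1/V\le Kg^{4/3}$ of the total, and for them $G\le g^{-7/6}$. Since $2+\cos(q\cdot\theta p)\in[1,3]$, equation \eqref{tadpole} gives $T(G)\le T_0+K_5g^{1/6}$. Thus $1/G\le\Gamma_1+K_5g^{7/6}$, and the theorem holds with $K_0=\max(1,K_2,K_3,K_5)$.\qed

\section{Condensation and Stripes}

We now lower the mass until $\Gamma_1$ is negative at some momenta, and add a uniform source $-h\Tr\varphi$ to the action. The natural scale is that of the mass counterterm, so we write
\[
m^2=-rg,\qquad h=jg,\qquad |r|,|j|\le r_0 .
\]
Here $r_0$ is arbitrary, and in this section constants may depend on it. For a real field $Z=\sum_pZ_pu_p$ define
\begin{equation}
\cE(Z)=\frac1{2g}\sum_p\Gamma_1(p)|Z_p|^2+\frac14\tau(Z^4)-jZ_0 .
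\end{equation}
This is the classical action plus the tadpoles, divided by $gV$. It satisfies $\cE(Z)\ge\frac18\tau(Z^4)-K$. We show that it governs the exact measure, with no condition on $n$.

\begin{theorem}\label{variational}
For any product of section 3, $g$ small and $V\ge g^{-4/3}$, the interacting field can be realized as $\varphi=W+Z$. Here $W$ is a centred Gaussian field of covariance $(-\Delta+g)^{-1}$, and
\begin{equation}
\E\,\cE(Z)\le\min\cE+Kg^{1/10},\qquad\E\,\tau(Z^4)\le K .
\end{equation}
\end{theorem}

\begin{proof}
Let $\gamma$ be the law of $W$. Put
\[
\cV(\varphi)=\tfrac14\tau(\varphi^4)-\tfrac12(r+1)\tau(\varphi^2)-j\tau(\varphi),\qquad Q(Z)=\frac{\langle Z,(-\Delta+g)Z\rangle}{2gV},
\]
so that $\cE(Z)=Q(Z)+\cV(Z)+\langle Z,T_0Z\rangle/2V$. Since $d\nu\propto\e^{-gV\cV}d\gamma$, the measure $\nu$ minimizes
\[
F(\mu)=\frac{I(\mu|\gamma)}{gV}+\E_\mu\cV .
\]
We use the norms $[X]_s=(\E\,\tau|X|^s)^{1/s}$, which obey H\"older's inequality. For a centred translation invariant Gaussian field, Wick's theorem and $|\tau(u_{p_1}\cdots u_{p_s})|\le1$ give $[X]_6\le K[X]_2$. In particular $[W]_6\le K$, and $F_0=\E\,\cV(W)$ is bounded.

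\emph{Upper bound.} For the law of $W+Z$ with $Z$ deterministic, the entropy term is $Q(Z)$ and
\[
F=F_0+Q(Z)+\cV(Z)+\langle Z,T_{\sqrt g}Z\rangle/2V .
\]
By \eqref{compare}, $|T_{\sqrt g}-T_0|\le Kg^{1/3}$. A minimizer of $\cE$ has $\tau(Z^2)\le K$. Choosing it as $Z$ gives
\begin{equation}\label{upper}
F(\nu)\le F_0+\min\cE+Kg^{1/3}\le K .
\end{equation}

\emph{The coupling.} Let $k=g^{1/5}$, and call $p$ low if $|p_\mu|\le k$ for all $\mu$, and high otherwise. First couple $\varphi_{\rm low}$ with $W_{\rm low}$ by (T). Given these, couple $\varphi_{\rm high}$ with $W_{\rm high}$ by applying (T) to the law of $\varphi_{\rm high}$ conditioned on $\varphi_{\rm low}$. The conditional law of $W_{\rm high}$ is always the same Gaussian. So $W$ has law $\gamma$, and $W_{\rm high}$ is independent of the low modes of $Z=\varphi-W$. The chain rule for the entropy gives
\begin{equation}\label{lower}
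F(\nu)\ge\E\,Q(Z)+\E\,\cV(W+Z).
\end{equation}
With \eqref{upper} this implies $\E\,Q(Z)\le K$ and $[\varphi]_4\le K$, and hence $[Z]_4\le K$.

\emph{Smoothing.} Let $J=\lfloor kN/2\pi\rfloor$, and let $Y$ be obtained from $Z$ with the Fej\'er multiplier $\prod_\mu(1-|\ell_\mu|/(J+1))_+$. Then $Y$ has only low modes, and so is independent of $W_{\rm high}$. It is a convex combination of translates of $Z$, so $[Y]_4\le K$. The multiplier differs from $1$ by at most $K|p|/k$, whence
\[
[Z-Y]_2^2\le Kgk^{-2}\,\E\,Q(Z)\le Kg^{3/5}.
\]
Interpolating with $[Z-Y]_4\le K$, and using \eqref{sums} for $W_{\rm low}$, we find
\begin{equation}\label{small}
[Z-Y]_3\le Kg^{1/10},\qquad[W_{\rm low}]_6\le K\big(k+1/gV\big)^{1/2}\le Kg^{1/10}.
\end{equation}

\emph{Lower bound.} The difference $\cV(W+Z)-\cV(W)-\cV(Z)$ is a sum of traces of words of length at most four, each containing both $W$ and $Z$. In each word replace $Z$ by $Y$ and $W$ by $W_{\rm high}$, one factor at a time. Estimate $Z-Y$ in $[\cdot]_3$, the other factors $Z,Y$ in $[\cdot]_4$, and the Gaussian factors in $[\cdot]_6$. The reciprocals of the exponents add up to at most $\frac13+\frac14+\frac14+\frac16=1$. By \eqref{small} the total error in the expectation is at most $Kg^{1/10}$.

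After the replacement, the words odd in $W_{\rm high}$ have zero mean. The others give $\E\langle Y,T(D)Y\rangle/2V$, where $D$ is the covariance of $W_{\rm high}$. By \eqref{compare}, \eqref{tadpole} and \eqref{small}, this is $\E\langle Z,T_0Z\rangle/2V+O(g^{1/10})$. So \eqref{lower} becomes $F(\nu)\ge F_0+\E\,\cE(Z)-Kg^{1/10}$. Comparing with \eqref{upper} ends the proof.
\end{proof}

Since $\E|W_p|^2\le1/gV$, any weight of order one in a single mode of $\varphi$ belongs to $Z$. For $\theta=0$, $j=0$ and $r>3C(0)$, the minimizers of $\cE$ are the two constants with $Z^2=r-3C(0)$, as in the usual broken phase. The nonplanar term changes this.

\subsection{Removing the cutoff at fixed coupling}

\begin{theorem}\label{eos}
Fix a small $g$ and let $N\to\infty$ along a sequence with commutator $\beta$. Put $\rho=r-2\sigma$, and let $c$ be the unique solution of
\begin{equation}\label{state}
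\sigma c+c\,(c^2-\rho)_+=j .
\end{equation}
Then the magnetization $\varphi_0$ satisfies $\limsup\E(\varphi_0-c)^2\le Kg^{1/10}$. If $j=0$ and $\rho>0$, then with $\Omega=\{p:\eps(p)\le g^{21/20},\ C(\theta p)\le g^{1/20}\}$ we have
\begin{equation}\label{condensate}
\limsup\Big|\frac1V\sum_{p\in\Omega}G(p)-\rho\Big|\le Kg^{1/20}.
\end{equation}
\end{theorem}

\begin{proof}
Since $C(0)\to\sigma$ and $C\ge-o(1)$,
\begin{multline}\label{split}
\cE(Z)=\frac12\sum_{p\ne0}\Big[\frac{\eps(p)}g+C(\theta p)_+\Big]|Z_p|^2+\frac\sigma2Z_0^2-jZ_0\\
+\frac14\tau\big((Z^2-\rho)^2\big)-\frac{\rho^2}4+o(1)\,\tau(Z^2).
\end{multline}
Let $u(x)=\frac\sigma2x^2-jx+\frac14(x^2-\rho)_+^2-\frac14\rho^2$. This function has $u''\ge\sigma$, and its minimum is at $c$. Moreover
\[
\tau\big((Z^2-\rho)^2\big)\ge\big(\tau(Z^2)-\rho\big)^2\ge(Z_0^2-\rho)_+^2 .
\]
Hence $\cE(Z)\ge u(c)+\frac\sigma2(Z_0-c)^2-o(1)\tau(Z^2)$.

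We claim that $\limsup\min\cE\le u(c)$. If $c^2\ge\rho$, take $Z=c$. Otherwise there is a periodic step function with values $\pm\sqrt\rho$ and mean $c$. Approximating it in $L^4$, we get a real trigonometric polynomial $f(t)=\sum_sf_s\e^{\ii st}$ with $f_0=c$ and with the mean of $(f^2-\rho)^2$ as small as we like. Choose a coordinate vector $e$ with $\beta e\ne0$, put $p=2\pi\lfloor\sqrt N\rfloor e/N$, and let $Z=\sum_sf_su_p^s$. For large $N$ the traces $\tau(Z^2)$ and $\tau(Z^4)$ equal the means of $f^2$ and $f^4$. For each fixed $s\ne0$, both $\eps(sp)$ and $C(\theta sp)$ tend to zero. The claim now follows from \eqref{split}.

Theorem~\ref{variational} thus gives $\E(Z_0-c)^2\le Kg^{1/10}+o(1)$. As $\E W_0^2\to0$, the first statement follows.

If $j=0$ and $\rho>0$, then $u(c)=-\rho^2/4$. So the sum over $p\neq0$ in \eqref{split}, $Z_0^2$ and $(\tau(Z^2)-\rho)^2$ all have expectation at most $Kg^{1/10}+o(1)$. Hence $\E\,\tau(Z^2)=\rho+O(g^{1/20})$, and the modes of $Z$ outside $\Omega$ carry a weight $O(g^{1/20})$. By \eqref{sums}, the modes of $W$ inside $\Omega$ carry a weight at most $Kg^{1/3}$. This proves \eqref{condensate}.
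\end{proof}

Theorems \ref{main} and \ref{eos} together place the onset of condensation at $m^2=-(2+o(1))g\sigma$ as $g\to0$, instead of the commutative value $-3g\sigma$. The condensate lies at small momenta for which $|\theta p|$ is large. The solution of \eqref{state} obeys $|c|\le|j|/\sigma$ for every $r$. So, to this accuracy, there is no spontaneous magnetization at any mass, and the zero mode remains as stiff as in \eqref{jump}.

\subsection{The striped phase and the triple point}

The simulations of~\cite{BHN} found that the phase diagram stabilizes in the variables $N^2g$ and $N^2m^2$. We therefore let $N\to\infty$ along a sequence with commutator $\beta$, with $j=0$, $r$ fixed and $N^2g=t>0$ fixed. For $\ell\in\mathbb Z^d$ define
\begin{gather}
\Lambda(\ell)=\frac{4\pi^2|\ell|^2}t+2\sigma+C_\infty(\beta\ell),\qquad r_c(t)=\min_\ell\Lambda(\ell),\\
t_c=\min_{\beta\ell\ne0}\frac{4\pi^2|\ell|^2}{\sigma-C_\infty(\beta\ell)} .
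\end{gather}
Note that $\Lambda(0)=3\sigma$, and that $r_c(t)<3\sigma$ exactly when $t>t_c$. Long range order at momentum $p$ means that $G(p)/V$ does not tend to zero.

\begin{theorem}\label{stripes}
In this limit, for every $d\ge3$:
\begin{itemize}
\item[(i)] If $r<r_c(t)$, then $\max_pG(p)/V\to0$.
\item[(ii)] If $t<t_c$ and $r>3\sigma$, then $G(0)/V\to r-3\sigma$ and $\max_{p\ne0}G(p)/V\to0$.
\item[(iii)] If $t>t_c$ and $r_c(t)<r<3\sigma$, the set $\mathcal L=\{\ell:\Lambda(\ell)<r\}$ is finite, does not contain $0$, and
\[
\liminf\sum_{\ell\in\mathcal L}\frac{G(2\pi\ell/N)}V\ge\frac{r-r_c(t)}3 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
For large $N$ we have $V\ge g^{-4/3}$, and $gV\to\infty$. So Theorem~\ref{variational} applies with a vanishing error, and $G(p)/V-\E|Z_p|^2\to0$ uniformly in $p$. At fixed $\ell$ we have $\Gamma_1(p)/g\to\Lambda(\ell)-r$. For all $\ell$ we have $\Gamma_1(p)/g\ge16|\ell|^2/t-K$, so only finitely many $\ell$ matter.

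In case (i), $\cE(Z)\ge\delta\,\tau(Z^2)$ for some $\delta>0$, and $\min\cE=0$. Hence $\E\,\tau(Z^2)\to0$.

In case (ii), $\Lambda(\ell)>3\sigma$ for all $\ell\ne0$. With $b=r-3\sigma$ and some $\delta>0$,
\[
\cE(Z)\ge-\frac{b^2}4+\frac14\big(\tau(Z^2)-b\big)^2+\delta\sum_{p\ne0}|Z_p|^2-o(1)\,\tau(Z^2).
\]
The constant $Z=\sqrt b$ attains $-b^2/4+o(1)$. So the second and third terms vanish in the mean, which is the claim.

In case (iii), put $b=r-r_c(t)$ and let $p\neq0$ correspond to a minimum of $\Lambda$. The field $Z=\sqrt{b/3}\,(u_p+u_p^*)$ has $\tau(Z^2)=2b/3$ and $\tau(Z^4)=2b^2/3$. Thus $\min\cE\le-b^2/6+o(1)$. On the other hand, every $Z$ satisfies $\cE(Z)\ge-\frac b2\sum_{\mathcal L}|Z_p|^2-o(1)\,\tau(Z^2)$. Taking expectations gives $\sum_{\mathcal L}\E|Z_p|^2\ge b/3-o(1)$.
\end{proof}

The boundary of the disordered phase is therefore $N^2m^2=-t\,r_c(t)$. The disordered, uniform and striped phases meet at $N^2g=t_c$, $N^2m^2=-3\sigma t_c$.

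The model simulated in~\cite{BHN} has $d=3$, with $\beta_{12}=-\beta_{21}=2$ and one commutative direction. The known values $\sigma\approx0.2527$ and $C_\infty(2,0,0)\approx0.0429$ \cite{GB} put its triple point at
\begin{equation}
N^2g=\frac{4\pi^2}{\sigma-C_\infty(2,0,0)}\approx188,\qquad N^2m^2\approx-143 .
\end{equation}
At $N^2g=350$ the theorem gives order with $|\ell|=1$ starting from $N^2m^2\approx-231$. This is consistent with the data of~\cite{BHN} at $N=35$. They show uniform order at $N^2g=70$. At $N^2g=350$ they show disorder at $N^2m^2=-140$, and a sinusoidal pattern with $|\ell|=1$ at $N^2m^2=-250$.

\section{Conclusions}

We have proved that, at weak coupling and in any dimension $d\ge3$, ultraviolet/infrared mixing belongs to the exact lattice regularized theory and not only to its graphs. The product enters the result only through the commutation phase \eqref{comm}, as was found at one loop in~\cite{GLV}. The zero mode acquires an additional squared mass of the order of the coupling times the squared cutoff, and the field condenses at nonzero momentum. This confirms, at leading order in the coupling, the picture proposed by Gubser and Sondhi~\cite{GS}.

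Some questions are beyond these estimates. We do not control the propagator in the window $|M^2|\lesssim g^{7/6}$. A continuum limit with fixed $g$ and finite physical mass would lie there, so we do not construct that limit or settle its triviality. Long range order is proved with $N^2g$ fixed. At fixed $g$ we prove only the condensation \eqref{condensate}, and the magnetization is shown to be small rather than zero. The order of the transition at fixed $g$, the boundary between the two ordered phases away from the triple point, and the behaviour at strong coupling remain open.

\end{document}
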